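\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\bH}{\mathbf H}
\newcommand{\sI}{\mathsf I}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\newcommand{\git}{/\!\!/}
\newcommand{\hk}{/\!\!/\!\!/}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\tr}{tr}
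\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rema}[thm]{Remark}
\numberwithin{equation}{section}

\title[Self-duality moduli spaces as hyperk\"ahler quotients]
{Global finite-dimensional construction of self-duality moduli spaces
over a closed Riemann surface as hyperk\"ahler quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any complex reductive structure group, we realize the entire
self-duality moduli space over a closed Riemann surface, with its
singularities and with Hitchin's metric on every stratum, as the
hyperk\"ahler quotient of one finite-dimensional manifold by a compact
Lie group. The metric of that manifold is indefinite. For connected
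structure group and genus at least two, we prove that a definite
metric is possible precisely in the coprime cases of type $A$.
\end{abstract}

\maketitle

{\narrower\noindent
2020 Mathematics Subject Classification. Primary: 53C26, 53D30.
Secondary: 14D21, 32S60, 53C28, 53D20.\par
\noindent
Keywords and Phrases: Self-duality moduli space, extended moduli space,
hyperk\"ahler reduction, stratified hyperk\"ahler space, twistor space.\par}

\tableofcontents

\section{Introduction}

Hitchin \cite{Hi1} obtained the moduli space of the self-duality
equations over a closed Riemann surface $\Sigma$ as a hyperk\"ahler
quotient of an infinite-dimensional affine space. By the work of
Corlette \cite{Co}, Donaldson \cite{Do} and Simpson \cite{Si1,Si2}, it
is homeomorphic to a variety $\Rep_X(G)$ of possibly twisted
representations of the fundamental group in a complex reductive Lie
group $G$. Huebschmann \cite[Theorem 5.1]{Hu2} showed that $\Rep_X(G)$
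is a stratified holomorphic symplectic space with a complex Whitney
stratification. He did so by reducing a finite-dimensional
\emph{extended moduli space} $\cM$ of the kind introduced in
\cite{Je,Hu1}. That reduction accounts for two of the three K\"ahler
forms. It does not produce Hitchin's metric, and the existence of a
stratified hyperk\"ahler structure is left open in
\cite[Remark 5.3]{Hu2}.

We ask for the full statement: is the \emph{entire} moduli space, with
its singularities and its metric, the hyperk\"ahler quotient of a
single finite-dimensional manifold by a compact group? The answer
depends on whether that manifold may have an indefinite metric.

Our main result, Theorem \ref{main}, says that the answer is then
always yes. Let $K\subseteq G$ be a maximal compact subgroup. For a
suitable $s$, an open subset of $\cM\times(\mathrm T^*G)^s$ carries a
pseudo-hyperk\"ahler metric whose quotient by $K^{s+1}$ is all of
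$\Rep_X(G)$, with Hitchin's metric on each stratum. The quotient is a
stratified hyperk\"ahler space, and one of its complex structures gives
back the structure of \cite{Hu2}.

Theorem \ref{class} says that the indefinite signature cannot be
avoided. For connected $G$ and genus at least two, a component of
$\Rep_X(G)$ is a hyperk\"ahler quotient of some finite-dimensional
Riemannian manifold, complete or not, by some compact group, if and
only if it is of coprime type $A$. For $\mathrm{GL}_n$ this means that
rank and degree are coprime.

Singular hyperk\"ahler quotients in finite dimensions were studied by
Dancer--Swann \cite{DS} and Mayrand \cite{Ma}. Fan \cite{Fa} carried
Mayrand's stratification results over to Higgs vector bundles by gauge
theory. Herbig--Schwarz--Seaton \cite{HSS} and Shu \cite{Sh} proved
that character varieties of connected groups have symplectic
singularities. These papers do not address the question above.

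Our construction starts from Deligne's gluing of $\lambda$-connections
\cite{Si3}, here with a pole and a framing at one point. Simpson
\cite{Si4} found, in rank two, that logarithmic poles and framings lead
to normal bundles of weights $0,1,2$. The symplectic form on framed
Higgs bundles is due to Biswas, Logares and Pe\'on-Nieto \cite{BLP}.
Combining the weights $0$ and $2$ into weight $1$ is the mechanism of
Kronheimer's metric on $\mathrm T^*G$ \cite{Kr}, and a related metric
on framed wild harmonic bundles appears in \cite{Tu}. Regluing a
twistor space by a hamiltonian flow is also a familiar device. The
difficulty here is global: the extension class that governs the metric
is unbounded below on the moduli space. We compensate for it by means
of extra negative directions, coupled through entire functions of rapid
growth. The manifold we reduce is finite-dimensional, but its metric
still rests on the Corlette--Donaldson theorem.

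The obstruction comes from a positive function on any definite quotient
which is superharmonic along quaternionic lines, in the sense of
\cite{AV}. Its calculation involves the O'Neill tensors also studied in
\cite{Bi}. The Hitchin fibration forces this function to be constant.

\section{The extended moduli space and the self-duality equations}
\label{setup}

Let $G$ be a complex reductive Lie group, not necessarily connected,
with maximal compact subgroup $K$. A dot denotes an invariant inner
product on $\fk$ and its bilinear extension to $\fg$; on forms it
includes the wedge product. A bar denotes the conjugation of $G$ and
$\fg$ that fixes $K$ and $\fk$. Fix an embedding
$G\subseteq \mathrm{SL}(V)$ that is unitary on $K$, and let $\mathbb A$
be the linear span of $G$ in $\mathrm{End}\,V$. We write
$\lambda^*=-1/\bar\lambda$.

Let $\Sigma$ be a closed Riemann surface of genus $\ell\geq1$, let
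$r\colon G^{2\ell}\to G$ be the product of commutators, and let
$X\in\fk$ be fixed by $K$. Put
\[
\Hom_X(G)=r^{-1}(\exp X),\qquad \Rep_X(G)=\Hom_X(G)\git G .
\]
We suppose these spaces non-empty and view them as reduced complex
spaces. By \cite[Theorem 6.1]{Hu2}, $\Rep_X(G)$ is the twisted analytic
representation variety of that paper.

\subsection{The extended moduli space}
Let $O\subseteq\fg$ consist of the elements whose eigenvalues on $V$
have modulus less than $\pi$. The extended moduli space is the open set
\[
\cM=r^{-1}(\exp(X+O))\subseteq G^{2\ell},
\]
and $r=\exp(X+\xi)$ defines a holomorphic map $\xi\colon\cM\to O$.

Choose $p\in\Sigma$ and a holomorphic coordinate $z$ centred at $p$,
defined near the disc $D=\{|z|\le1\}$. Let $\Sigma^\circ$ be the
complement of the interior of $D$, and let $\theta=\arg z$. All
principal bundles are trivialized near $D$. Following Jeffrey
\cite{Je}, holonomy identifies $\cM$ with the space of flat
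$G$-connections on $\Sigma^\circ$ that restrict to
$(X+\xi)\,d\theta/2\pi$ on the boundary, modulo isomorphisms that are
trivial on the boundary. Locally on $\cM$, representatives can be
chosen to depend holomorphically on the point. The formula
\[
\omega(\alpha,\alpha')=\int_{\Sigma^\circ}\alpha\cdot\alpha'
\]
defines a $G$-invariant holomorphic $2$-form on $\cM$. Stokes' theorem
gives $\iota_\zeta\omega=d(\zeta\cdot\xi)$ for $\zeta\in\fg$.
Conjugation $x\mapsto\bar x$ takes $\omega$ and $\xi$ to their
conjugates. On the orbit type strata of $\Rep_X(G)$ the form $\omega$
induces the cup product pairing, as does the form used in \cite{Hu2}.

\subsection{The self-duality equations}
Put $\alpha_X=X\,d\theta/2\pi$. Consider pairs $(A,\varphi)$, where $A$
is a $K$-connection over $\Sigma\setminus\{p\}$ with $A-\alpha_X$
smooth over $D$, and $\varphi$ is a smooth $(1,0)$-form with values in
the complexified adjoint bundle. The self-duality equations
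$F_A=[\varphi,\bar\varphi]$, $d_A\varphi=0$ say that
\[
\nabla_\lambda=A+i(\lambda^{-1}\varphi+\lambda\bar\varphi)
\]
is flat for all $\lambda\in\C^*$. Adding a fixed central $1$-form to
$A$ turns them into the usual equations with central curvature.

Let $\cH$ be the space of solutions modulo isomorphisms that are
trivial at $p$. The group $K$ acts on $\cH$ by changing the
trivialization. For $y\in\cH$, the holonomy of $\nabla_\lambda$, with
the framing at $p$, is a point $x_\lambda(y)\in\Hom_X(G)$, and
$\overline{x_\lambda(y)}=x_{\lambda^*}(y)$. We use the following
standard facts \cite{Co,Do,Hi1,Si1,Si2}.

\begin{prop}\label{nah}
\begin{enumerate}
\item The map $x_1$ embeds $\cH$ as a closed subset of $\Hom_X(G)$ and
induces a homeomorphism $\cH/K\to\Rep_X(G)$. The $G$-orbit of $x_1(y)$
is closed, with stabilizer $K_y^\C$.
\item For $y=(A,\varphi)$ and $\lambda\in\C$, put
$d_\lambda u=(\db_Au+i\lambda[\bar\varphi,u],\,
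\lambda\partial_Au+i[\varphi,u])$.
A section $u$ of the bundle with fibre $\mathbb A$ satisfies
$d_\lambda u=0$ if and only if it is $A$-parallel and commutes with
$\varphi$ and $\bar\varphi$.
\item Let $\bH_y$ be the space of solutions $(\alpha,\chi)$ of the
linearized equations that are orthogonal to the gauge orbit. It is a
hyperk\"ahler vector space for the norm
$\|\alpha\|^2+\|\chi+\bar\chi\|^2$. The map
\begin{equation}\label{harm}
(\alpha,\chi)\longmapsto
(\alpha^{0,1}+i\lambda\bar\chi,\ \lambda\alpha^{1,0}+i\chi)
\end{equation}
is linear for the complex structure labelled by $\lambda$. It
identifies $\bH_y$ with the first cohomology of the deformation complex
that begins with $d_\lambda$. For $\lambda\ne0$, the pairing
$\int_\Sigma\delta\nabla_\lambda\cdot\delta'\nabla_\lambda$ on $\bH_y$
is
\begin{equation}\label{pencil}
\lambda^{-1}\Omega+\omega_\sI-\lambda\overline\Omega,
\qquad 2\Omega=\omega_\sJ+i\omega_\sK .
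\end{equation}
\end{enumerate}
\end{prop}

Neither the twist nor the components of $G$ affect (1). Indeed,
$\exp X$ acts trivially on $G/K$, so the existence and uniqueness
theorem for equivariant harmonic maps applies. The map
$\cH/K\to\Rep_X(G)$ is proper by Uhlenbeck compactness, since the
energy is locally bounded.

The tangent space of the orbit type stratum through $\rho=x_1(y)$ is
$\mathrm H^1(\Sigma,\fg_\rho)^{G_\rho}\cong\bH_y^{K_y}$. By
\emph{Hitchin's metric} on the stratum we mean the $L^2$-metric on
these spaces.

\section{Reduction of tri-hamiltonian hyperk\"ahler manifolds}

\subsection{Stratified spaces and presentations}
A pseudo-hyperk\"ahler manifold is defined like a hyperk\"ahler
manifold, except that its metric need only be non-degenerate. We call
it \emph{definite} if the metric is positive. A \emph{tri-hamiltonian
$L$-manifold} is a finite-dimensional pseudo-hyperk\"ahler manifold $N$
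with a structure-preserving action of a compact Lie group $L$ and a
hyperk\"ahler momentum mapping $\mu$. Write $N\hk L=\mu^{-1}(0)/L$.
For each complex structure in the sphere of complex structures of $N$,
the \emph{holomorphic functions} on $N\hk L$ are those that are locally
restrictions of invariant holomorphic functions on $N$.

\begin{defi}\label{pres}
(1) A \emph{stratified hyperk\"ahler space} is a space $M$ decomposed
into hyperk\"ahler manifolds, with the following data for each complex
structure in the sphere: a complex analytic structure on $M$ for which
the decomposition is a complex Whitney stratification, and a
holomorphic Poisson bracket. These are required to induce that complex
structure and its holomorphic symplectic form on every stratum
(cf.\ \cite[Definition 3.1]{Hu2}).

(2) A \emph{presentation} of $M$ is a tri-hamiltonian $L$-manifold $N$
with a homeomorphism $N\hk L\to M$ such that:
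\begin{enumerate}
\item[(a)] it identifies the holomorphic functions, for every complex
structure in the sphere;
\item[(b)] over a dense open subset of $M$, the map $\mu^{-1}(0)\to M$
is a submersion of manifolds and pulls the three K\"ahler forms back to
the restrictions of those of $N$.
\end{enumerate}
\end{defi}

A presentation need not respect the stratifications.

\subsection{Local structure of a definite quotient}
The results of \cite{Hu2,Ma} assume that $L^\C$ acts. The next
proposition removes this assumption by a standard local argument,
cf.\ \cite{Sj}.

\begin{prop}\label{local}
Let $N$ be a definite tri-hamiltonian $L$-manifold and let
$x\in\mu^{-1}(0)$.
\begin{enumerate}
\item With its orbit type decomposition, $N\hk L$ is a stratified
hyperk\"ahler space.
\item Let $\bH$ be the orthogonal complement of the quaternionic span
of $\fl x$. For each complex structure, the germ of $N\hk L$ at $[x]$
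is the germ at $0$ of the linear holomorphic symplectic quotient of
$\bH$ by $L_x^\C$. Up to isomorphism it does not depend on the complex
structure.
\item Suppose that, for one complex structure, $(N,\omega_\C,\mu_\C)$
is open in a holomorphic hamiltonian $L^\C$-manifold $N'$, itself an
invariant open subset of a non-singular affine $L^\C$-variety. Suppose
that $L^\C x$ is closed in that variety and has stabilizer $L_x^\C$.
Then the natural map from $N\hk L$ to the holomorphic symplectic
quotient of $N'$ is a local isomorphism at $[x]$.
\end{enumerate}
\end{prop}

\begin{proof}
The pieces are hyperk\"ahler by \cite{DS}. The remaining claims are
local. Fix a complex structure, say $\sI$, and put $H=L_x$. Let $W$ be
the orthogonal complement of $\fl x+\sI\fl x$ in $\mathrm T_xN$, and
let $Y=L^\C\times_{H^\C}W$. The orbit $Lx$ is isotropic, hence totally
real. Choose an $H$-equivariant holomorphic germ
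$j\colon(W,0)\to(N,x)$ whose derivative is the inclusion. Through the
local action of $L^\C$, the map $[g,w]\mapsto g\,j(w)$ identifies
invariant neighbourhoods of $L/H\subseteq Y$ and $Lx\subseteq N$
biholomorphically.

Choose a vector $v$ with stabilizer $H$ in a real orthogonal
$L$-module, and a unitary $L$-module containing $W$. Then
$[g,w]\mapsto(gv,gw)$ embeds $Y$ as a closed subvariety of a unitary
$L$-module. By Kempf--Ness theory, $f=|\cdot|^2-|v|^2$ is a
non-negative strictly plurisubharmonic exhaustion of $Y$ that vanishes
exactly on $L/H$. For small $\varepsilon$, the Stein open set
$U=\{f<\varepsilon\}$ lies in the above neighbourhood, and $Y'=L^\C U$
is saturated. Since $f$ is convex along the curves $\exp(it\zeta)y$,
$\zeta\in\fl$, the set $U$ is orbitally convex. Equivariant holomorphic
maps on $U$ therefore extend to $Y'$ \cite[Proposition 1.4]{Sj}. In
particular $\omega_\C$ and $\mu_\C$ extend.

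On $U$, for $\varepsilon$ small, write $\omega_\sI=d\beta$ with $\beta$
real, invariant and zero along $L/H$. Solve $\db h=\beta^{0,1}$ with
$h$ invariant, and put $\psi=\im h$. Then $\omega_\sI=dd^c\psi$, where
$d^c=i(\db-\partial)$. The momentum mapping determined by $\psi$
vanishes on $L/H$, so it is $\mu_\sI$. Let $\chi$ be an invariant
cut-off function supported in $U$ and equal to $1$ near $L/H$. Let
$\varrho$ be convex, increasing, zero near $0$, and of sufficiently
rapid growth. Then $\chi\psi+\varrho\circ f$ is a strictly
plurisubharmonic exhaustion of $Y$ equal to $\psi$ near $L/H$. It makes
$Y'$ an $L$-hamiltonian K\"ahler manifold all of whose points are
semistable \cite[Proposition 3.4]{Hu2}.

Now \cite[Theorems 3.15 and 3.18]{Hu2} apply to $Y'$. They say that its
quotient is a stratified holomorphic symplectic space, with a complex
Whitney stratification and the linear local model in (2). The structure
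sheaf is the one defined above, because invariant holomorphic germs
along an orbit in $\mu^{-1}(0)$ extend to saturated neighbourhoods. The
unit quaternions act on $\bH$, commute with $H$, and permute the
complex structures transitively. This proves (1) and (2).

In case (3), the embedding $U\to N'$ extends to an equivariant map
$Y'\to N'$. It is a local biholomorphism along the closed orbit
$L^\C/H^\C$ and maps that orbit isomorphically onto a closed orbit. By
the holomorphic form of Luna's slice theorem \cite{Sn}, it is an
isomorphism between saturated neighbourhoods of these orbits.
\end{proof}

\subsection{A superharmonic function on the quotient}
On a hyperk\"ahler manifold put
\[
\Delta_vu=\sum_{q\in\{1,\sI,\sJ,\sK\}}\Hess u\,(qv,qv).
\]
Let $L$ act freely on a definite tri-hamiltonian manifold $N$. Choose a
basis $\zeta_a$ of $\fl$ that is orthonormal for an invariant inner
product, and let $\Gamma_{ab}=\langle\zeta_a,\zeta_b\rangle$ be the
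Gram matrix of the corresponding vector fields. The function
$u=\tr\Gamma^{-1}$ is $L$-invariant. Let $F$ be the curvature of the
connection on $\mu^{-1}(0)\to N\hk L$ that is orthogonal to the orbits.

\begin{prop}\label{bochner}
On $N\hk L$ we have $\Delta_vu=-2|\iota_vF|^2$ for every tangent vector
$v$.
\end{prop}

\begin{proof}
Lift $v$ horizontally; then every $qv$ is horizontal. Each
$\nabla\zeta_a$ is skew and commutes with $\sI,\sJ,\sK$. Hence, for
$q'\in\{\sI,\sJ,\sK\}$,
\[
\sum_q\langle q'\nabla_{qv}\zeta_a,qv\rangle
=\sum_q\langle q^{-1}q'q\,\nabla_v\zeta_a,v\rangle=0 .
\]
Up to sign, this is $\Delta_v$ of a component of $\mu$. So the second
fundamental form of $\mu^{-1}(0)$ has zero trace on the quaternionic
line through $v$, and we may compute $\Delta_vu$ on $N$.

The Bianchi identity gives
$R(v,\zeta)v+R(\sI v,\zeta)\sI v=-\sI R(v,\sI v)\zeta$. Apply this also
to $\sJ v$, and use $R(\sJ v,\sK v)=-R(v,\sI v)$. We find
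$\sum_qR(qv,\zeta)qv=0$. The identity
$\nabla_v(\nabla\zeta)=R(v,\zeta)$ for Killing fields now yields
\[
\Delta_v\Gamma_{ab}=8\langle\nabla_v\zeta_a,\nabla_v\zeta_b\rangle .
\]
A horizontal vector $w$ is orthogonal to $[\zeta_a,\zeta_b]$, whence
$d\Gamma_{ab}(w)=2\langle\nabla_w\zeta_a,\zeta_b\rangle$. Along
$\mu^{-1}(0)$ the four spaces $q\,\fl x$ are mutually orthogonal. Let
$\Pi$ be the orthogonal projection onto their sum. Then
\[
\sum_q\bigl(d\Gamma(qv)\,\Gamma^{-1}d\Gamma(qv)\bigr)_{ab}
=4\langle\Pi\nabla_v\zeta_a,\Pi\nabla_v\zeta_b\rangle .
\]
Write $\Gamma^{ab}$ for the entries of $\Gamma^{-1}$. Differentiating
$\Gamma^{-1}$ twice gives
\[
\Delta_vu=-8\sum_a\Bigl|(1-\Pi)\sum_b\Gamma^{ab}\nabla_v\zeta_b\Bigr|^2 .
\]
Finally $F^a(v,w)=2\sum_b\Gamma^{ab}\langle\nabla_v\zeta_b,w\rangle$
for horizontal $v$ and $w$.
\end{proof}

\subsection{A Liouville theorem}

\begin{prop}\label{liouville}
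Let $M^\circ$ be a hyperk\"ahler manifold of complex dimension $2n$.
Let $h\colon M^\circ\to\C^n\setminus B$ be a proper $\sI$-holomorphic
submersion with Lagrangian fibres, where $B$ is a proper algebraic
subset. Let $E\subseteq M^\circ$ be a nowhere dense $\sI$-analytic
subset. A positive smooth function $u$ on $M^\circ\setminus E$ with
$\Delta_vu\le0$ for all $v$ is locally constant.
\end{prop}

\begin{proof}
Let $x\in M^\circ\setminus E$, and let $\mathbb L$ be a complex line
through $h(x)$. Let $Y$ be the component through $x$ of
$h^{-1}(\mathbb L\setminus B)$. It has complex dimension $n+1$.

At a point of $Y$, let $T_h$ be the tangent space of the fibre of $h$.
Then $\sJ T_h=T_h^\perp$, and $\mathrm TY=T_h\oplus\C v$ for a unit
vector $v\in\sJ T_h$. The quaternionic line $\mathsf q$ through $v$
lies in $\mathrm TY$. Its orthogonal complement in $\mathrm TY$ is the
kernel of the restrictions of $\omega_\sJ$ and $\omega_\sK$. So
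$\omega_\sJ^2+\omega_\sK^2$ restricts to four times the volume form of
$\mathsf q$. Consider on $Y$ the closed form
\[
T=\frac{\omega_\sI^n}{n!}
-\frac{(\omega_\sJ^2+\omega_\sK^2)\wedge\omega_\sI^{n-2}}{4\,(n-2)!},
\]
with the second term omitted if $n=1$. For every $2$-form $\gamma$,
\[
\gamma\wedge T=\bigl(\gamma(v,\sI v)+\gamma(\sJ v,\sK v)\bigr)\vol_Y .
\]
In particular $dd^cu\wedge T=(\Delta_vu)\vol_Y$ and
$df\wedge d^cf\wedge T=|df|_{\mathsf q}^2\vol_Y$, where
$|df|_{\mathsf q}$ is the norm of the restriction of $df$ to
$\mathsf q$.

For $f=\log u$ we obtain $dd^cf\wedge T\le-|df|^2_{\mathsf q}\vol_Y$.
Multiply by $\chi^2$, where $\chi$ has compact support in
$Y\setminus E$, and integrate by parts. The Cauchy--Schwarz inequality
gives
\begin{equation}\label{energy}
\int_Y\chi^2|df|_{\mathsf q}^2\le4\int_Y|d\chi|_{\mathsf q}^2 .
\end{equation}

Take $\chi=(\chi_1\circ h)\chi_2$, with $\chi_1$ compactly supported in
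$\mathbb L\setminus B$ and $0\le\chi_j\le1$. The integral of $T$ over
the fibres of $Y\to\mathbb L\setminus B$ is constant. Hence
$\int_Y|d(\chi_1\circ h)|^2_{\mathsf q}$ is a constant multiple of the
Dirichlet integral of $\chi_1$. Since $\mathbb L\cap B$ is finite,
logarithmic cut-offs make this arbitrarily small, with $\chi_1=1$ on a
prescribed compact set. The proper analytic subset $E\cap Y$ has
capacity zero. So we can then take $\chi_2$ zero near $E$, equal to $1$
on a prescribed compact subset of $Y\setminus E$, and with arbitrarily
small Dirichlet integral over the support of $\chi_1\circ h$.

By \eqref{energy}, $du$ vanishes on $\mathsf q$ at $x$. As $\mathbb L$
varies, these quaternionic lines span $\mathrm T_xM^\circ$.
\end{proof}

\begin{thm}\label{obstruct}
Let $M$ be a stratified hyperk\"ahler space that is normal and
irreducible for $\sI$. Suppose that a dense open subset $M^\circ$ of
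its open stratum carries a fibration as in Proposition
{\rm\ref{liouville}}. If $M$ has a definite presentation, then $(M,\sI)$
has only finite quotient singularities.
\end{thm}

\begin{proof}
Let $(N,L,\mu)$ be a definite presentation. By Proposition \ref{local}
and irreducibility, $N\hk L$ has a single open piece $S$, whose
complement $E$ is a nowhere dense analytic subset. By continuity, the
hyperk\"ahler structures of $S$ and $M^\circ$ agree on
$M^\circ\setminus E$.

Let $H$ be the stabilizer of a point over $S$, and put
$L'=N_L(H)/H$. The components of the fixed point set $N^H$ that meet
$\mu^{-1}(0)$ form a tri-hamiltonian $L'$-manifold with zero locus
$\mu^{-1}(0)\cap N^H$. Let $P^\circ$ be the set of points of this locus
over $S$. Then $L'$ acts freely on $P^\circ$, and $S=P^\circ/L'$ as a
hyperk\"ahler manifold \cite{DS}.

Form the Gram matrix $\Gamma$ for $L'$. Propositions \ref{bochner} and
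\ref{liouville}, applied to $1+\tr\Gamma^{-1}$, show that
$\tr\Gamma^{-1}$ is constant on $S$. So $\Gamma$ has a positive lower
bound on $P^\circ$, and hence on its closure $P$. Thus $L'$ has finite
stabilizers along $P$.

Near a point of $P$, the quotient of the zero locus by $L'$ is
therefore a hyperk\"ahler orbifold. Its free locus is non-empty, hence
dense and locally connected there, because the other fixed loci have
real codimension at least four. It follows that $P$ is open in the zero
locus and that $P/L'$ is a complex orbifold.

The map $P/L'\to M$ is proper, and holomorphic by Definition
\ref{pres}(a). Its fibres are finite, since each $(L/L_x)^H$ is a
finite union of $N_L(H)$-orbits. It is an isomorphism over $S$. As $M$
is normal, it is an isomorphism.
\end{proof}

\section{Twistor spaces built from the extended moduli space}

\subsection{Twistor data}\label{hklr}
A \emph{twistor space} is a complex manifold $\cZ$ with the following
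data:
\begin{enumerate}
\item a holomorphic submersion $\lambda\colon\cZ\to\PP$;
\item a fibrewise holomorphic symplectic form $\omega$ over $\C^*$ such
that $\lambda\omega$ and $\lambda^{-1}\omega$ extend symplectically
over $0$ and $\infty$, respectively;
\item an antiholomorphic involution $\tau$ over
$\lambda\mapsto\lambda^*$ with $\tau^*\omega=\bar\omega$.
\end{enumerate}
A \emph{twistor line} is a $\tau$-real section whose normal bundle is a
sum of copies of $\cO(1)$.

By \cite[Theorem 3.3]{HKLR}, the twistor lines form a
pseudo-hyperk\"ahler manifold $\cS$, open in the space of real
sections. Its tangent vectors are the real sections of the normal
bundle. The evaluation maps $\ev_\lambda$ are local diffeomorphisms and
give the sphere of complex structures, with $\sI$ at $\lambda=0$. The
form $\ev_\lambda^*\omega$ is given by \eqref{pencil}, and the metric
is $\omega_\sI(v,\sI v)$. If a compact group acts on $\cZ$ with a real
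momentum mapping having at most simple poles over $0$ and $\infty$,
then its three Laurent coefficients along sections form a
hyperk\"ahler momentum mapping.

We do not require $\cZ$ or $\cS$ to be Hausdorff. This is harmless,
since a section is compact and its points lie in distinct fibres, so
that it has a Hausdorff neighbourhood.

\subsection{Framed $\lambda$-connections}
Let $P$ run through the isomorphism classes of principal $K$-bundles on
$\Sigma$ trivialized near $D$. Each space below is the disjoint union
over these classes. Fix a connection $A_0$ on $P$ over
$\Sigma\setminus\{p\}$ equal to $\alpha_X$ near $D$. Since $X$ commutes
with $\mathbb A$, it induces a smooth connection
$d_0=\partial_0+\db_0$ on the bundles with fibres $\fg$ and
$\mathbb A$. Its curvature $F_0$ extends smoothly by zero over $p$. Put
\[
\cC=\{x=(\lambda,a,b)\}
=\C\times L^4(\Lambda^{0,1}\otimes\fg_P)
\times L^{4/3}(\Lambda^{1,0}\otimes\fg_P).
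\]
For $\lambda\neq0$, the point $x$ stands for the connection
$A_0+a+\lambda^{-1}b$. The form
$\varpi=\int_\Sigma(a\cdot b'+b\cdot a')$ is strongly symplectic on the
fibres of $\cC\to\C$.

The group $\cG$ of complex gauge transformations of class $W^{1,4}$
consists of continuous sections. It acts holomorphically by
\[
g\cdot x=x-(d_xg)g^{-1},\qquad
d_xu=(\db_0u+[a,u],\ \lambda\partial_0u+[b,u]).
\]
Its momentum mapping $\mathsf m\colon\cC\to(\Lie\cG)^*$ is the current
\[
\mathsf m(x)=\lambda F_0+\db_0b+\lambda\partial_0a+[a,b].
\]
Let $\cG_p$ be the subgroup of those $g$ with $g(p)=1$. Let $\cC^\circ$
be the set of $x$ for which $d_x$ is injective on $\mathbb A$-valued
$W^{1,4}$-sections vanishing at $p$. The reduction by $\cG_p$ is
\[
\cZ^0=\{x\in\cC^\circ:\ \mathsf m(x)=\nu\delta_p
\text{ for some }\nu\in\fg\}/\cG_p .
\]
Changing the trivialization gives an action of $G$ on $\cZ^0$ with
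momentum mapping $\nu$.

Represent a point of $\cM$ by a flat connection on $\Sigma^\circ$, and
extend it over $D$ by $\alpha_X+\xi\,dz/(2\pi iz)$. The tangential
components match along the boundary circle. So, for $\lambda\ne0$, the
extension defines a point of $\cC$ with $\mathsf m=\lambda\xi\delta_p$.

\begin{prop}\label{hodge}
The space $\cZ^0$ is a complex manifold, submersive over $\C$, whose
fibres are symplectic of dimension $2\ell\dim G$. The extension just
described defines a $G$-equivariant open embedding
$\C^*\times\cM\to\cZ^0$, under which $\varpi=\lambda\omega$ and
$\nu=\lambda\xi$.
\end{prop}

\begin{proof}
The first component of $d_x$ is a Fredholm operator $W^{1,4}\to L^4$.
Thus, for $x\in\cC^\circ$, the operator $d_x$ has a bounded left
inverse on sections vanishing at $p$. In particular $\cC^\circ$ is
open.

If $x'$ and $x''=g\cdot x'$ are near $x$, with $g\in\cG_p$, then
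$d_{x'}(g-1)=(x'-x'')g$. Hence $\|g-1\|\le C\|x'-x''\|$. So $\cG_p$
acts freely on $\cC^\circ$, with local slices. The fibre derivative of
$\mathsf m|_{\Lie\cG_p}$ is the transpose of $-d_x$, and is therefore
split surjective. Symplectic reduction now gives the manifold $\cZ^0$.

By Riemann--Roch, $\db_0$ has index $-\ell\dim G$ on $\Lie\cG_p$. The
tangent space of a fibre is the only cohomology of a complex built from
a compact perturbation of this operator and its transpose. So it has
dimension $2\ell\dim G$.

Now let $x$ come from $\C^*\times\cM$, and suppose $d_xu=0$. On $D$ the
section $u$ is holomorphic and satisfies $2\pi iz\,u'+[\xi,u]=0$. The
eigenvalues of $\mathrm{ad}\,\xi$ on $\mathbb A$ have modulus less than
$2\pi$, so $u$ is constant on $D$. It is parallel on $\Sigma^\circ$.
This shows that $x\in\cC^\circ$.

If $g\in\cG_p$ carries one such extension to another, they have the
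same $\xi$, and the same argument gives $g=1$ on $D$. Thus the
holomorphic map $\C^*\times\cM\to\cZ^0$ is injective. The dimensions
agree, so it is an open embedding. Finally, the variations of the
extension over $D$ are of type $(1,0)$, so $D$ does not contribute to
$\varpi$.
\end{proof}

\subsection{Gluing}
Let $s\ge0$. Write $\mathrm T^*G=G\times\fg$, with symplectic form
$-d(\xi\cdot dg\,g^{-1})$, so that $\xi$ is the momentum mapping for
left translation. Put
\[
\cN=\cM\times(\mathrm T^*G)^s,\qquad L=K\times K^s,
\]
and write $\xi_0,\xi_1,\dots,\xi_s$ for the momentum mappings of the
factors of $\cN$. The first factor of $L$ acts diagonally, on $\cM$ and
by left translations. The others act by right translations. The complex
momentum mapping for $L$ has the components $\sum_j\xi_j$ and
$-\mathrm{Ad}_{g_j}^{-1}\xi_j$, $1\le j\le s$. Its zero locus is
$\{\xi_0=\dots=\xi_s=0\}=\Hom_X(G)\times G^s$.

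Embed $\C^*\times\cN$ in $\cZ^0\times(\mathrm T^*G)^s$ by Proposition
\ref{hodge} and by multiplying $\xi_1,\dots,\xi_s$ by $\lambda$. Glue
$\cZ^0\times(\mathrm T^*G)^s$ to its complex conjugate along
$\C^*\times\cN$, by means of the involution
$(\lambda,\mathbf x)\mapsto(\lambda^*,\bar{\mathbf x})$. The result is
a twistor space $\cZ^\flat$ with an $L$-action, where $\tau$
interchanges the two charts.

Let $Q=(Q_{jk})_{0\le j,k\le s}$ be a symmetric matrix of $G$-invariant
holomorphic functions on $G^{2\ell}$. The function
\[
\mathcal Q=\tfrac12\sum_{j,k}Q_{jk}\,\xi_j\cdot\xi_k
\]
on $\cN$ is $L^\C$-invariant. Let $\Phi_\lambda$ be the time-one map of
the hamiltonian vector field of $c(\lambda)\mathcal Q$, where
\[
c(\lambda)=\frac{i\lambda}{2(\lambda-1)} .
\]
It is defined on an open set that contains the zero locus, and it fixes
that locus pointwise. It is symplectic, equivariant, and preserves the
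momentum mapping.

Let $U$ be a small disc about $1$. Remove from $\cZ^\flat$ the fibres
over $\pm1$. Glue in $U\times\cN$ by identifying the old point
$(\lambda,\mathbf x)$, $\lambda\in U\setminus\{1\}$, with the new point
$(\lambda,\Phi_\lambda(\mathbf x))$ whenever the latter is defined.
Glue in the complex conjugate of $U\times\cN$ near $-1$ as dictated by
$\tau$. We obtain a twistor space $\cZ_Q$ with a hamiltonian
$L$-action. Its fibre over $1$ is $\cN$. \emph{The zero locus of its
momentum mapping is that of $\cZ^\flat$, whatever $Q$ is.}

A solution $y=(A,\varphi)\in\cH$ defines the section
\[
\sigma_y(\lambda)=\bigl[\lambda,\ (A-A_0)^{0,1}+i\lambda\bar\varphi,\
\lambda(A-A_0)^{1,0}+i\varphi\bigr]
\]
of $\cZ^0$. It comes from $\cC^\circ$ by Proposition \ref{nah}(2). For
$\lambda\ne0$ it equals $(\lambda,x_\lambda(y))$, since
$\nabla_\lambda-\alpha_X$ is smooth and flat on $D$ and can be
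trivialized there by an element of $\cG_p$. Together with a point
$\mathbf k\in K^s$ of the zero section of $(\mathrm T^*G)^s$, it
therefore defines a real section $\sigma_{y,\mathbf k}$ of $\cZ_Q$ in
the zero locus. We call these sections \emph{preferred}. They depend
continuously on $(y,\mathbf k)$.

\subsection{The normal bundle of a preferred section}
Let $\fm_y$ be the orthogonal complement of $\fk_y$ in $\fk$.

\begin{prop}\label{normal}
For each $y\in\cH$ there is a symmetric endomorphism $\kappa_y$ of
$\fm_y$, independent of $s$ and $Q$, with the following property. Let
$\Lambda$ be the symmetric endomorphism of $\fm_y\oplus\fk^s$ given by
\[
\zeta\cdot\Lambda\zeta=\zeta_0\cdot\kappa_y\zeta_0
+\sum_{j,k}\re Q_{jk}(x_1(y))\,\zeta_j\cdot\zeta_k .
\]
Then $\sigma_{y,\mathbf k}$ is a twistor line if and only if $\Lambda$
is invertible. In that case the tangent space of $\cS$ is the
orthogonal sum of $\bH_y$, with its $L^2$-structure, and of the
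quaternionic span of the $L$-orbit. The metric on this span has four
times the signature of $\Lambda$, and on the orbit it is
$2\Lambda^{-1}$.
\end{prop}

\begin{proof}
We first work in $\cZ^\flat$. Put $W=(\fm_y\oplus\fk^s)\otimes\C$. By
Proposition \ref{nah}(2), the infinitesimal actions of $\fg$ on the
$s+1$ factors embed the trivial bundle with fibre $W$ into the normal
bundle. This subbundle is isotropic. Its symplectic orthogonal
$W^\perp$ is the kernel of the derivative of $(\xi_0,\dots,\xi_s)$. We
denote this derivative by $\xi$. It maps the normal bundle onto
$W\otimes\cO([0]+[\infty])$.

Over $\lambda\in\C$, the fibre of $W^\perp/W$ is the middle cohomology
of
\[
\Lie\cG\longrightarrow L^4\oplus L^{4/3}\longrightarrow(\Lie\cG)^* .
\]
This is the mapping cone of a map between two elliptic
$\db$-complexes, so its cohomology is that of the smooth deformation
complex. Formula \eqref{harm} defines holomorphic sections of $W^\perp$
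over $\C$. They extend to real sections over $\PP$, since conjugation
takes the variation of $\nabla_\lambda$ to that of $\nabla_{\lambda^*}$.
By Proposition \ref{nah}(3), they span a complement $\mathcal T$ of $W$
in $W^\perp$. This complement is the twistor bundle of the
hyperk\"ahler vector space $\bH_y$, a sum of copies of $\cO(1)$. The
normal bundle is $\mathcal T\oplus\mathcal E$, where
$\mathcal E=\mathcal T^\perp$, and $W$ is Lagrangian in $\mathcal E$.

Choose a holomorphic Lagrangian complement of $W$ in $\mathcal E$ over
$\C$. It gives $W$-valued fibre coordinates $(w,\lambda\xi)$ with
\[
\omega=w\cdot\xi'-\xi\cdot w' .
\]
Conjugating by $\tau$ gives coordinates $(w^*,\lambda^{-1}\xi)$ over
$\PP\setminus\{0\}$. Over $\C^*$ we have $w^*-w=b(\lambda)\xi$, where
$b$ is symmetric and holomorphic, and
$b(\lambda^*)=-\overline{b(\lambda)}$. Let $b_+$ be the part of the
Laurent series of $b$ with positive exponents. Replacing $w$ by
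$w+b_+\xi$ removes the positive and the negative exponents from $b$. We
are left with
\[
w^*=w-i\kappa\xi,\qquad\kappa\text{ real and symmetric}.
\]
On the factors $\mathrm T^*G$ we may take $w=w^*=dg\,g^{-1}$. Thus
$\kappa=\kappa_y\oplus0$, which defines $\kappa_y$.

We now pass to $\cZ_Q$. Regard $Q$ as a symmetric endomorphism of $W$.
Along the zero locus, the derivative of $\Phi_\lambda$ is the identity
on $\mathcal T$. On $\mathcal E$ it is
\[
(w,\xi)\longmapsto(w+c(\lambda)Q(x_\lambda(y))\xi,\ \xi).
\]
As $c$ has a simple pole, we may replace $Q(x_\lambda(y))$ by the
constant $Q=Q(x_1(y))$; this is a holomorphic change of coordinates
near $1$. Near $-1$ the new coordinates are
$(w^*+c^*\overline Q\xi,\xi)$, where
$c^*(\lambda)=\overline{c(\lambda^*)}=-i/(2\lambda+2)$. Since $c$ and
$c^*+i/2$ vanish at $0$, the formula
\[
\tilde w=w+c\,Q\xi+(c^*+i/2)\overline Q\xi
\]
gives coordinates $(\tilde w,\lambda\xi)$ on the new bundle over all of
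$\C$. The conjugate coordinate is
$\tilde w^*=w^*+c^*\overline Q\xi+(c-i/2)Q\xi$. Therefore
\[
\tilde w^*=\tilde w-i(\kappa+\re Q)\xi=\tilde w-i\Lambda\xi .
\]

A section that vanishes at $0$ and $\infty$ has constant $\xi$ and
$\tilde w=\tilde w^*=0$. Such sections correspond to $\ker\Lambda$.
The degree of the bundle equals its rank. So it is a sum of copies of
$\cO(1)$ exactly when $\Lambda$ is invertible.

The real sections are
\[
\xi=\lambda^{-1}\eta+\beta-\lambda\bar\eta,\qquad
\tilde w=e+\tfrac i2\Lambda\beta-i\lambda\Lambda\bar\eta,
\]
with $e,\beta\in W$ real and $\eta\in W$. The tangent space of the
$L$-orbit is $\{\beta=\eta=0\}$. The constant term of $\omega$ is
\[
\omega_\sI=e\cdot\beta'-\beta\cdot e'
-i\bar\eta\cdot\Lambda\eta'+i\eta\cdot\Lambda\bar\eta' .
\]
Evaluation at $0$ gives $(e+\frac i2\Lambda\beta,\eta)$, so
$\sI(e,\beta,\eta)=(-\frac12\Lambda\beta,\,2\Lambda^{-1}e,\,i\eta)$.
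Hence the metric is
\[
2\,e\cdot\Lambda^{-1}e+\tfrac12\,\beta\cdot\Lambda\beta
+2\,\bar\eta\cdot\Lambda\eta .
\]
It is non-degenerate on the orbit, which is isotropic for all three
K\"ahler forms. By a dimension count, the real sections of
$\mathcal E$ therefore form the quaternionic span of the orbit.
\end{proof}

\section{Twisted representation varieties as hyperk\"ahler quotients}

\begin{thm}\label{main}
Let $G$, the inner product on $\fk$, the element $X$ and the Riemann
surface $\Sigma$ be as in Section {\rm\ref{setup}}. Put
$s=4\dim_\C\Rep_X(G)$ and $L=K^{s+1}$.
\begin{enumerate}
\item With Hitchin's metric on its orbit type strata, $\Rep_X(G)$ is a
stratified hyperk\"ahler space. For the complex structure $\lambda=1$
it is the stratified holomorphic symplectic space of
\cite[Theorem 5.1]{Hu2}.
\item An $L$-invariant open subset $N$ of
$\cM\times(\mathrm T^*G)^s$ carries a tri-hamiltonian
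pseudo-hyperk\"ahler structure of signature
$(4\ell\dim K,\ 4s\dim K)$ which is a presentation of the whole of
$\Rep_X(G)$. For $\lambda=1$, its complex structure, holomorphic
symplectic form and complex momentum mapping are the given ones.
\item The metric of $N$ is non-degenerate on every orbit in
$\mu^{-1}(0)$. The orbit type pieces of $N\hk L$ are the strata of
$\Rep_X(G)$, and Definition {\rm\ref{pres}(b)} holds over every
stratum.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: a neighbourhood of one orbit.} Fix $y_0\in\cH$. In this
step take $s=0$, and let $Q$ be a real constant $t$ with
$\kappa_{y_0}+t>0$. By Proposition \ref{normal}, $\sigma_{y_0}$ is a
twistor line at which the metric is definite. These are open
conditions. So $\kappa_y+t>0$ for all $y$ near $y_0$. Thus
\begin{itemize}
\item[(i)] the eigenvalues of $\kappa_y$ are bounded below on every
compact subset of $\cH$.
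\end{itemize}

The map $\ev_1$ is injective on the compact orbit $K\sigma_{y_0}$. It
therefore identifies a definite invariant neighbourhood $N_0$ of this
orbit with an open subset of $\cM$. By Propositions \ref{nah}(1) and
\ref{local}(3), the map $N_0\hk K\to\Rep_X(G)$ is a local isomorphism
at $[\sigma_{y_0}]$.

Let $\sigma$ be a real section in the zero locus, close to
$\sigma_{y_0}$. By Proposition \ref{nah}(1), there is a $y\in\cH$ close
to $Ky_0$ such that $x_1(y)$ and $\sigma(1)$ have the same image in
$\Rep_X(G)$. Both $\sigma$ and $\sigma_y$ lie in the zero locus of
$N_0$. Local injectivity gives $\sigma\in K\sigma_y$. Thus
\begin{itemize}
\item[(ii)] every real section in the zero locus that is sufficiently
close to a preferred section is preferred.
\end{itemize}

Proposition \ref{local}(1) now makes a neighbourhood of $[y_0]$ in
$\cH/K=\Rep_X(G)$ a stratified hyperk\"ahler space. By Proposition
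\ref{normal} the horizontal space at $y$ is $\bH_y$, so the metric on
the strata is Hitchin's. The holomorphic functions for the complex
structure $\lambda$ are the functions $y\mapsto f(\sigma_y(\lambda))$,
where $f$ is an invariant holomorphic germ on the fibre of $\cZ^\flat$
over $\lambda$. This description does not involve $t$. The Poisson
brackets are determined by the strata. So the local structures patch
together. For $\lambda=1$ we get the complex space $\Rep_X(G)$ with the
cup product pairing on its strata. This proves (1).

\emph{Step 2: the choice of $Q$.} Put $d=\dim_\C\Rep_X(G)$. By Noether
normalization, there are invariant polynomials $p_1,\dots,p_d$ on
$G^{2\ell}$ that define a proper map $\Rep_X(G)\to\C^d$. By (i), there
are numbers $C_k>0$, $k\ge1$, such that
\[
\kappa_y+C_k^2>0\quad\text{whenever}\quad
|p_j(x_1(y))|\le k\ \text{ for all }j .
\]

Choose integers $n_1<n_2<\cdots$ inductively, so large that
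$u_k(w)=\bigl(w/(k-\frac12)\bigr)^{n_k}$ satisfies
\[
|u_k(w)|\le2^{-k}\ \ (|w|\le k-1),\qquad
|u_k(w)|\ge C_{k+1}+1+\sum_{j<k}\max_{|w'|\le k+1}|u_j(w')|
\ \ (|w|\ge k).
\]
Let $E_0$ and $E_1$ be the sums of the $u_k$ over even and odd $k$,
respectively. They are entire. For $k\le|w|\le k+1$, the one containing
$u_k$ has modulus at least $C_{k+1}$.

Let $f_1,\dots,f_s$ be the $s=4d$ functions $E_e\circ p_j$ and
$iE_e\circ p_j$, where $e=0,1$ and $1\le j\le d$. By considering the
largest of the $|p_j|$, we find
\begin{equation}\label{schur}
\kappa_y+C_1^2+\sum_{j=1}^s\bigl(\re f_j(x_1(y))\bigr)^2>0
\qquad\text{for all }y\in\cH .
\end{equation}
Define
\[
Q_{00}=C_1^2,\qquad Q_{0j}=Q_{j0}=f_j,\qquad Q_{jk}=-\delta_{jk}
\qquad(1\le j,k\le s).
\]
The $\fk^s$-block of $\Lambda$ is then $-1$, and its Schur complement
is the left-hand side of \eqref{schur}. So $\Lambda$ is invertible at
\emph{every} point of $\cH$, of signature $(\dim\fm_y,\ s\dim K)$. By
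Proposition \ref{normal}, all preferred sections of $\cZ_Q$ are twistor
lines. At each of them the metric has negative index $4s\dim K$ and is
non-degenerate on the $L$-orbit.

\emph{Step 3: the manifold $N$.} The map $\ev_1\colon\cS\to\cN$ is a
local diffeomorphism. The preferred sections give a continuous section
of it over the closed subset $\cH\times K^s$ of $\cN$. A section of a
sheaf over a closed subset of a paracompact space extends to a
neighbourhood \cite[II.3.3.1]{Go}. So we obtain an open neighbourhood
$N\subseteq\cN$ of $\cH\times K^s$ and an open embedding $N\to\cS$.

The points of $N$ at which this embedding commutes with all of $L$ form
an invariant open set, since $L$ is compact. Replace $N$ by this set,
and discard the components that miss $\cH\times K^s$. Then $N$ is a
tri-hamiltonian $L$-manifold of the stated signature.

A point of $\mu^{-1}(0)$ is a real section in the zero locus of
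$\cZ_Q$, which is that of $\cZ^\flat$. Its $G^s$-component is a
holomorphic map $\PP\to G^s$, hence constant, and it lies in $K^s$ by
reality. Its remaining component is a real section in the zero locus
for $s=0$. By (ii), after shrinking $N$ we have
\[
\mu^{-1}(0)=\cH\times K^s,\qquad N\hk L=\cH/K=\Rep_X(G).
\]
The stabilizer of $(y,1,\dots,1)$ is the diagonal copy of $K_y$, so the
orbit type pieces correspond.

The part $\cH_S$ of $\cH$ over a stratum $S$ is a manifold submersing
onto $S$, by Step 1. For $\lambda\in\C^*$, the restriction of
$\ev_\lambda^*\omega$ to $\cH_S\times K^s$ is $x_\lambda^*\omega$, which
involves neither $s$ nor $Q$. By Step 1, the three K\"ahler forms of
$N$ thus restrict to the pull-backs of Hitchin's.

Finally, an invariant holomorphic germ on a fibre of $\cZ_Q$ does not
depend on $g_1,\dots,g_s$. Setting $\xi_1=\dots=\xi_s=0$ turns it into
an invariant germ on the corresponding fibre for $s=0$, and every such
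germ arises in this way. So the holomorphic functions on $N\hk L$ are
those of Step 1. This proves (2) and (3).
\end{proof}

\section{Comparison of definite and indefinite presentations}

Let $G$ be connected and $\ell\ge2$. Choose a central isogeny
$Z\times G_1\times\dots\times G_k\to G$ with kernel $C$, where $Z$ is a
torus and the $G_j$ are simple and simply connected. For central
$z_j\in G_j$, the variety $M(G_j,z_j)=r^{-1}(z_j)\git G_j$ is
irreducible and normal \cite{Li,HSS,Sh}. Lifting generators shows that
each connected component of $\Rep_X(G)$ has the form
\begin{equation}\label{product}
M=\Bigl(Z^{2\ell}\times\prod_jM(G_j,z_j)\Bigr)\Big/C^{2\ell}.
\end{equation}
Call $M$ \emph{coprime} if every $G_j$ is a special linear group and
$z_j$ generates its centre.

By Step 1 above and Proposition \ref{local}(2), the germ of $M$ at a
point does not depend on the complex structure, up to isomorphism. In
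particular $M$ is normal and irreducible for $\sI$.

\begin{thm}\label{class}
Let $G$ be connected, let $\ell\geq2$, and let $M$ be a connected
component of $\Rep_X(G)$ with Hitchin's metric. The following are
equivalent.
\begin{enumerate}
\item $M$ has a definite presentation.
\item $M$ has only finite quotient singularities.
\item $M$ is coprime.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. For $\sI$, the open stratum of $M$ consists of the
stable Higgs bundles whose automorphisms are central. The Hitchin map
is proper onto a vector space of half the dimension of $M$. Outside a
proper algebraic subset of this space, its fibres lie in the open
stratum, and it is a submersion with Lagrangian fibres
\cite{Hi2,Fal,DP}. So Theorem \ref{obstruct} applies.

$(3)\Rightarrow(1)$. Each $M(G_j,z_j)$ is a moduli space of stable
Higgs bundles of coprime rank and degree with fixed determinant. The
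product in \eqref{product} is therefore a hyperk\"ahler manifold for
the $L^2$-metric. The finite group $C^{2\ell}$ acts by tensoring with
flat central bundles, which preserves the structure. This is a definite
presentation with $\mu=0$. Condition (a) of Definition \ref{pres} holds
because both sides are normal.

$(2)\Rightarrow(3)$. Suppose that $(G_1,z_1)$ is not a special linear
group with a generator of its centre. Then some fundamental weight is
trivial on $z_1$. For special linear groups this is immediate, and in
the other types the highest short root is a fundamental weight. Let
$G'\subset G_1$ be the corresponding maximal Levi subgroup. Then
$z_1\in[G',G']$. Write $\fg_1=\fn^-\oplus\fg'\oplus\fn$.

A compact connected group has a dense subgroup with two generators, and
every element of its derived group is a commutator. As $\ell\ge2$, the
equation $r=z_1$ thus has a solution that generates a Zariski dense
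subgroup of $G'$. Likewise $r=z_j$ has a Zariski dense solution in
$G_j$ for $j>1$. These solutions define a point $\rho$ of $M$. If
$\ell=2$ and $G_1=\mathrm{SL}_2$, so that $z_1=1$, use instead the
trivial solution in the first factor. By Proposition \ref{local}(2),
the germ of $M$ at $\rho$ is a finite quotient of the linear symplectic
quotient $Y$ of $\mathrm H^1(\Sigma,\fg_\rho)$ by $G_\rho^0$.

Outside the exceptional case, $G_\rho^0$ acts through $\C^*$. The
weights are positive on $\mathrm H^1(\Sigma,\fn)$, negative on its dual
$\mathrm H^1(\Sigma,\fn^-)$, and zero elsewhere. Hence
$Y=\C^e\times Y_m$, where
\[
Y_m=\Bigl\{(v,w)\in\C^m\times\C^m:\ \sum_in_iv_iw_i=0\Bigr\}\git\C^*,
\qquad n_i>0,
\]
and $m=(2\ell-2)\dim\fn\ge3$. In the exceptional case,
$Y=\C^e\times\{B\in\mathfrak{sp}_4:B^2=0\}$ \cite{LS}. The second
factor is the quotient, by a symplectic involution, of the minimal
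nilpotent orbit closure of $\mathfrak{sl}_4$ \cite{BK}. That orbit
closure is $Y_4$ with all $n_i=1$.

In either case the germ of $M$ has a finite cover by the germ of the
normal variety $\C^e\times Y_m$, with $m\ge3$. The cover is \'etale in
codimension one, because fixed loci of symplectic automorphisms have
even codimension. If $M$ had a quotient singularity at $\rho$, then
$\C^e\times Y_m$ would have one at the origin. So $Y_m$ would be a
rational homology manifold.

But $Y_m\setminus\{0\}$ is the quotient by $\C^*$, acting with finite
stabilizers, of
\[
\Bigl\{v\ne0,\ w\ne0,\ \sum_in_iv_iw_i=0\Bigr\}.
\]
This space has the homotopy type of an $S^{2m-3}$-bundle over
$S^{2m-1}$, so it is $2$-connected. Hence
$\mathrm H^2(Y_m\setminus\{0\};\Q)=\Q$. The link of the cone $Y_m$ has
dimension $4m-5\geq7$, and so it is not a rational homology sphere.
This is a contradiction.
\end{proof}

\begin{rema}
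The obstruction is global, since every point has a neighbourhood with a
definite presentation, by Step 1 of the proof of Theorem \ref{main}.
Theorem \ref{class} shows that $\kappa_y$ is unbounded below on every
component that is not coprime. Otherwise Step 3, with $s=0$ and $Q$
constant, would give a definite presentation.
\end{rema}

\begin{rema}
Let $G$ be disconnected with non-abelian identity component $G^0$, and
let $\ell\ge2$ and $X=0$. The component of the trivial representation
is $M/\pi_0(G)$, where $M$ is the corresponding component for $G^0$.
The proof of Theorem \ref{obstruct} applies to it, once
$\tr\Gamma^{-1}$ is pulled back to $M$. The singularity found above
remains a non-quotient singularity. So $\Rep_0(G)$ has no definite
presentation in this case either. We have not classified the other
components for disconnected $G$, and we do not know the least negative
index that a presentation can have.
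\end{rema}

\end{document}
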